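\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nb}{\nabla}
\newcommand{\te}{\theta}
\newcommand{\dg}{\dot\gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\title[Conformal acceleration and geodesic submanifolds]{Conformal acceleration and geodesic submanifolds: a short proof of Belgun's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belgun characterized the weakly and the strongly geodesic submanifolds of a conformal manifold in terms of three tensors. We deduce his theorem from one formula, which compares the intrinsic and the ambient conformal acceleration of a curve in a submanifold. The proof takes place in an arbitrary metric of the conformal class, includes M\"obius surfaces and Laplace curves, and requires neither tractor calculus nor a prior proof that the tensors are conformally invariant.
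\end{abstract}

\maketitle

\section{Introduction}

In Riemannian geometry, the ambient and the intrinsic acceleration of a curve in a submanifold differ by the second fundamental form. The usual descriptions of totally geodesic submanifolds can all be read off from this formula of Gauss.

The distinguished curves of a conformal manifold, its {\em conformal geodesics}, obey an equation of third order, and these descriptions cease to be equivalent. A submanifold $N\subset M$ is {\em totally umbilical} if its trace-free second fundamental form $B_0$ vanishes, {\em weakly geodesic} if the conformal geodesics of $M$ with initial data adapted to $N$ stay in $N$, and {\em strongly geodesic} if the conformal geodesics of $N$ solve the equation of $M$. F.~Belgun \cite[Theorem 5.4]{bel} proved that each of these properties implies the preceding one, and characterized them by means of $B_0$ and of two further tensors, $\mu$ and $\rho$. Hypersurfaces had been considered earlier by Bailey, Eastwood and Gover \cite{beg}.

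The delicate point is that a strongly geodesic submanifold is totally umbilical. Belgun first establishes the conformal invariance of $\mu$ and $\rho$. He then evaluates them in a Weyl structure that varies with the direction, polarizes and traces the resulting identity for $\nb B_0$, and concludes with the transformation law of the divergence of $B_0$. A second proof is due to Curry, Gover and Snell \cite[Section 5]{cgs}. It rests on their tractor calculus for submanifolds: the tractor bundle of $N$ is embedded in that of $M$, the two tractor connections are compared, and the vanishing of the tractor second fundamental form is translated into $B_0=0$ and $\mu=0$.

Here we fix any metric in the conformal class and subtract the conformal geodesic equation of $N$ from that of $M$ (Proposition \ref{gauss}). The normal part of the difference depends on the acceleration of the curve unless $B_0=0$, which settles the delicate point. When $B_0=0$, the difference is exactly $\rho+\mu$, which gives the characterizations. No result of \cite{bel} or \cite{cgs} is used.

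Several ingredients are borrowed. The first order form of the conformal geodesic equation is that of Friedrich and Schmidt \cite{fs}. To obtain umbilicity by varying the acceleration of a test curve at fixed velocity is the device of Nomizu and Yano \cite{ny} for Riemannian circles; see also \cite{mr}, and \cite{kuo} for a similar variation applied to maps preserving conformal geodesics. The two short arguments concerning weakly geodesic submanifolds (Step 2 below, and the auxiliary equation in Step 3) are Belgun's, rewritten in an arbitrary metric.

Section 2 collects the definitions, Section 3 contains the comparison formula, and Section 4 the theorem. One clause of \cite[Theorem 5.4]{bel}, stating that the three notions coincide in a flat ambient space, is false without further assumptions if $\dim N\le2$. We prove it with the necessary provisos, and give counterexamples in the remaining cases.

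\section{Preliminaries on conformal geodesics}

Let $(M^m,c)$ be a conformal manifold. We fix an arbitrary metric $g=\ip{\cdot}{\cdot}$ in $c$, with Levi-Civita connection $\nb$, and use it to identify $1$-forms with vectors. For a bilinear form $h$, we write $h(X)$ for $h(X,\cdot)$.

\subsection{Weyl structures}
The {\em Weyl structures}, i.e., the torsion-free connections preserving $c$, are parametrized by the vector fields $\te$:
\begin{equation}\label{weyl}
\nb^\te_XY=\nb_XY+\ip{\te}{X}Y+\ip{\te}{Y}X-\ip{X}{Y}\te .
\end{equation}
The {\em Schouten--Weyl tensor} of $\nb^\te$ is given by
\begin{equation}\label{sw}
h^\te(X)=h^M(X)-\nb_X\te+\ip{\te}{X}\te-\tfrac12|\te|^2X,
\end{equation}
where $h^M$ is the following symmetric tensor. If $m\ge3$, it is the Schouten tensor $\frac1{m-2}\big(\mathrm{Ric}-\frac{\mathrm{Scal}}{2(m-1)}g\big)$, and \eqref{sw} is its classical transformation law. If $m\le2$, it is an additional datum, always assumed to be given, and \eqref{sw} is a definition. For $m=2$ this datum is a {\em M\"obius structure}, and $h^M$ is any symmetric tensor whose trace is the Gauss curvature of $g$. For $m=1$ it is a {\em Laplace structure}, and $h^M$ is arbitrary. In all cases the bilinear form $h^\te$ is attached to the connection $\nb^\te$, independently of $g$; see \cite{ca}, \cite{bc}.

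\subsection{Conformal geodesics}
Let $\gamma$ be a regular curve in $M$, and $X:=\dg$. By \eqref{weyl}, the condition $\nb^\te_XX=0$ reads
\begin{equation}\label{ad}
\nb_XX=|X|^2\te-2\ip{\te}{X}X .
\end{equation}
The right hand side is $|X|^2$ times the reflection of $\te$ in $X^\perp$. Hence exactly one vector field $\te$ along $\gamma$ satisfies \eqref{ad}; we call it the {\em adapted field} of $\gamma$. With this $\te$, we put
\begin{equation}\label{acc}
a^M(\gamma):=h^\te(X)=h^M(X)-\nb_X\te+\ip{\te}{X}\te-\tfrac12|\te|^2X .
\end{equation}
As a $1$-form along $\gamma$, this is independent of $g$. Up to the factor $|X|^2$, it is the {\em conformal acceleration} of $\gamma$.

\begin{defi}[\cite{fs}, \cite{bel}]
A regular parametrized curve $\gamma$ is a {\em conformal geodesic} of $M$ if $a^M(\gamma)=0$.
\end{defi}

\begin{rem}\label{ode}
The equations $\dg=X$, \eqref{ad} and $a^M(\gamma)=0$ form an explicit first order system for $(\gamma,X,\te)$. It has a unique local solution for all initial values $X(0)\neq0$ and $\te(0)$. This remains true if $h^M$ is replaced by any other smooth bilinear form.
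\end{rem}

\section{Extrinsic geometry of curves in a submanifold}

From now on, $N^n\subset M^m$ is an embedded submanifold, with $1\le n<m$. The induced metric has Levi-Civita connection $\nb^N$ and Schouten tensor $h^N$. If $n\le 2$, the latter comes from an arbitrary M\"obius or Laplace structure on $N$. Normal components are marked by $\perp$, and $\nb^\perp$ is the normal connection.

\subsection{The tensors of an embedding}
Let $B(X,Y):=(\nb_XY)^\perp$ be the second fundamental form, $H:=\frac1n\tr B$ the mean curvature, and $B_0:=B-g\otimes H$. By \eqref{weyl}, passing to $\nb^\te$ replaces $B$ by $B-g\otimes\te^\perp$. Thus $B_0$ is unchanged, and the mean curvature becomes $H-\te^\perp$. A Weyl structure is {\em adapted to $N$} at $x$ if its mean curvature vanishes there, that is, if $\te_x\in H_x+T_xN$.

The {\em mixed} and the {\em relative Schouten--Weyl tensors} of \cite{bel} are defined, for $X,Y\in TN$, by
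\begin{align*}
\mu(X)&:=h^M(X)^\perp-\nb^\perp_XH+\tfrac1{n-1}\textstyle\sum_i(\nb_{e_i}B_0)(X,e_i),\\
\rho(X,Y)&:=(h^M-h^N)(X,Y)+\tfrac12|H|^2\ip{X}{Y}+\ip{H}{B_0(X,Y)},
\end{align*}
where $(e_i)$ is an orthonormal basis of $TN$ and the sum is omitted for $n=1$. Note that $\mu(X)$ is normal to $N$, while $\rho(X)$ is tangent.

The {\em induced} M\"obius structure of a surface is the choice of $h^N$ for which the trace-free part of $\rho$ vanishes. The {\em induced} Laplace structure of a curve is the one for which $\rho=0$.

\subsection{A Gauss formula for the conformal acceleration}

\begin{prop}\label{gauss}
Let $\gamma$ be a regular curve in $N$, with velocity $X$ and with adapted field $\eta$ in $N$, and let $\xi:=B(X,X)/|X|^2$. Then the adapted field of $\gamma$ in $M$ is $\te=\eta+\xi$, and
\begin{equation}\label{diff}
a^M(\gamma)-a^N(\gamma)=h^M(X)-h^N(X)-\nb_X\xi-\tfrac12|\xi|^2X-B(X,\eta)+\ip{\eta}{X}\xi .
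\end{equation}
If $B_0\equiv0$, this becomes $\te=\eta+H$ and
\begin{equation}\label{umb}
a^M(\gamma)=a^N(\gamma)+\rho(X)+\mu(X).
\end{equation}
\end{prop}

\begin{proof}
Adding $B(X,X)=|X|^2\xi$ to equation \eqref{ad} for $\eta$ in $N$ gives equation \eqref{ad} for $\eta+\xi$ in $M$, since $\xi\perp X$. To get \eqref{diff}, insert $\te=\eta+\xi$ in \eqref{acc}, and use $\nb_X\eta=\nb^N_X\eta+B(X,\eta)$ and $|\te|^2=|\eta|^2+|\xi|^2$.

If $B=g\otimes H$, then $\xi=H$, the last two terms of \eqref{diff} cancel, and the Weingarten formula gives $\nb_XH=\nb^\perp_XH-|H|^2X$. What remains is
\[
h^M(X)-h^N(X)-\nb^\perp_XH+\tfrac12|H|^2X=\rho(X)+\mu(X).\qedhere
\]
\end{proof}

\begin{rem}\label{inv}
Since the $1$-forms $a^M(\gamma)$ and $a^N(\gamma)$ are independent of $g$, formula \eqref{umb} shows that, on a totally umbilical submanifold, so are the bilinear forms $\rho$ and $\mu$, and hence the induced structures.
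\end{rem}

\section{Weakly and strongly geodesic submanifolds}

\begin{defi}[\cite{bel}]
The submanifold $N$ is called
\begin{itemize}
\item {\em totally umbilical} if $B_0\equiv0$;
\item {\em weakly geodesic} if every conformal geodesic of $M$ with $\gamma(0)=x\in N$, $\dg(0)\in T_xN$ and $\te(0)\in H_x+T_xN$ lies in $N$ for small $|t|$;
\item {\em strongly geodesic} if every conformal geodesic of $N$ is, with the same parametrization, a conformal geodesic of $M$.
\end{itemize}
\end{defi}

The condition on $\te(0)$ says that the initial Weyl structure is adapted to $N$. All three properties are therefore local and independent of $g$.

\begin{thrm}[Belgun]\label{main}
Let $M$ be a conformal manifold of dimension at least $3$ or a M\"obius surface, and let $N^n\subset M$ be a submanifold, equipped with a M\"obius structure if $n=2$ and a Laplace structure if $n=1$. Then, for any choice of $g$:
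\begin{enumerate}
\item[(a)] $N$ is weakly geodesic if and only if $B_0\equiv0$ and $\mu\equiv0$;
\item[(b)] $N$ is strongly geodesic if and only if $B_0\equiv0$, $\mu\equiv0$ and $\rho\equiv0$.
\end{enumerate}
In particular,
\[
\text{strongly geodesic}\ \Rightarrow\ \text{weakly geodesic}\ \Rightarrow\ \text{totally umbilical}.
\]
If $M$ is conformally flat (M\"obius flat for $m=2$), the second implication is an equivalence for $n\ge2$. The first is then an equivalence for $n\ge3$, and also for $n\le2$ if $N$ carries the induced structure.
\end{thrm}

\begin{proof}
{\em Step 1: strongly geodesic implies $B_0\equiv0$.}
Let $X,Y\in T_xN$, with $|X|=1$ and $Y\perp X$, and let $\gamma$ be the conformal geodesic of $N$ with $\dg(0)=X$ and $\eta(0)=Y$. At $t=0$, equation \eqref{ad} gives $\nb^N_{\dg}\dg=Y$. So $|\dg|^2$ has derivative zero there, and
\[
\nb^\perp_X\xi=(\nb_XB)(X,X)+2B(X,Y).
\]
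As $a^M(\gamma)=0$, the normal part of \eqref{diff} at $t=0$ reads
\[
3B(X,Y)=h^M(X)^\perp-(\nb_XB)(X,X).
\]
The right hand side does not involve $Y$, and the choice $Y=0$ shows that it vanishes. Thus $B(X,Y)=0$ whenever $X\perp Y$. Every nonzero tangent vector is then an eigenvector of every shape operator, so these operators are scalar, and $B_0=0$.

\smallskip
{\em Step 2: weakly geodesic implies $B_0\equiv0$.}
For $0\ne X\in T_xN$, the conformal geodesic of $M$ with $\dg(0)=X$ and $\te(0)=H_x$ lies in $N$ for small $|t|$. Proposition \ref{gauss} gives $H_x=\te(0)^\perp=B(X,X)/|X|^2$, that is, $B_0(X,X)=0$.

\smallskip
{\em Step 3: proof of \textup{(a)} and \textup{(b)}.}
By Steps 1 and 2 we may assume $B_0\equiv0$. By \eqref{umb}, a regular curve $\gamma$ in $N$ is then a conformal geodesic of $M$ if and only if
\begin{equation}\label{split}
a^N(\gamma)+\rho(\dg)=0\qquad\text{and}\qquad\mu(\dg)=0 .
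\end{equation}
Since $N$ has conformal geodesics with every nonzero initial velocity, this proves (b). Applied to the curves of Step 2, it shows that $\mu\equiv0$ if $N$ is weakly geodesic.

Conversely, let $\mu\equiv0$, and let $X,Y\in T_xN$ with $X\ne0$. By Remark \ref{ode}, applied on $N$ to the tensor $h^N+\rho$, the first equation of \eqref{split} has a solution in $N$ with $\dg(0)=X$ and $\eta(0)=Y$. This curve is a conformal geodesic of $M$ with $\dg(0)=X$ and $\te(0)=H_x+Y$. By uniqueness, $N$ is weakly geodesic.

\smallskip
{\em Step 4: flat ambient space.}
For $n=1$ the induced structure has $\rho\equiv0$, so (a) and (b) give the claim. Let $n\ge2$ and $B_0\equiv0$. Working locally, we take $g$ Euclidean, so that $h^M=0$. For orthonormal $X,Y\in TN$, the Codazzi equation gives
\[
\nb^\perp_XH=(\nb_XB)(Y,Y)=(\nb_YB)(X,Y)=0,
\]
hence $\mu\equiv0$. By the Gauss equation, all sectional curvatures of $N$ equal $|H|^2$. If $n\ge3$, it follows that $h^N=\frac12|H|^2g$, so $\rho\equiv0$. If $n=2$, it follows that $\tr h^N=|H|^2$, so $\tr\rho=0$; thus $\rho\equiv0$ exactly when the M\"obius structure is the induced one, a condition independent of $g$ by Remark \ref{inv}. We conclude by (a) and (b).
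\end{proof}

The restrictions for $n\le2$ in the last part of the theorem do not appear in the statement of \cite[Theorem 5.4]{bel}, but none of them can be dropped.

\begin{example}
Let $M=\R^m$ be Euclidean, with $h^M=0$. A parabola, like any curve, is totally umbilical. Its curvature $|H|$ is not constant, so $\mu=-\nb^\perp H\not\equiv0$, and it is not weakly geodesic.

Now let $N$ be a straight line with the Laplace structure $h^N=dx^2$, or a plane with the M\"obius structure $h^N=dx^2-dy^2$. Then $B=0$, $\mu=0$ and $\rho=-h^N\neq0$. So $N$ is weakly, but not strongly, geodesic.
\end{example}

\begin{rem}
One could instead call $N$ weakly geodesic if every conformal geodesic of $M$ whose $2$-jet at $0$ is that of a curve in $N$ stays in $N$ for small $|t|$; compare \cite{cgs}. The notion is the same. Indeed, by Proposition \ref{gauss} these $2$-jets correspond to the initial data $\te(0)=Y+B(X,X)/|X|^2$, with $Y\in T_xN$. Step 1 needs only some curve in $N$ with $a^M(\gamma)=0$, $\dg(0)=X$ and $\eta(0)=Y$, because $a^N(\gamma)$ has no normal part. So either definition forces $B_0\equiv0$, and then the two sets of initial data coincide.
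\end{rem}

\end{document}
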